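\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Sharp congruences for generalized Fishburn numbers]{Sharp congruences for generalized Fishburn numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bijaoui, Boden, Myers, Osburn, Rushworth, Tronsgard and Zhou proved prime power congruences for the generalized Fishburn numbers of the torus knots $T(3,2^t)$. We determine all congruences for these numbers on arithmetic progressions, and do the same for every torus knot and for the expansion at every root of unity. The optimal modulus on any progression is given by a finite formula. On a progression whose difference is a power of $p$, the optimal power of $p$ is attained by $\gg x^{1/3}$ of the first $x$ terms. The proof uses $p$-adic measures and an algebraic independence argument in characteristic $p$.
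\end{abstract}

\maketitle

\section{Introduction}

The Kontsevich--Zagier series $F(q):=\sum_{n\ge0}(1-q)(1-q^2)\cdots(1-q^n)$ has a formal Taylor expansion at every root of unity \cite{Z}. At $q=1$ it generates the Fishburn numbers,
\[
F(1-q)=:\sum_{n\ge0}\xi(n)q^n=1+q+2q^2+5q^3+15q^4+\cdots .
\]
Andrews and Sellers \cite{AS} discovered that these satisfy congruences of Ramanujan type, and their results were extended in \cite{AK,Ga,St}. A typical example is $\xi(5^rm-1)\equiv0\pmod{5^r}$.

Up to a power of $q$, the series $F(q)$ is the Kashaev invariant of the trefoil $T(2,3)$. Bijaoui et al.\ \cite{B} introduced the analogous series $\mathscr F_t(q)$ for the torus knots $T(3,2^t)$ and studied the coefficients $\xi_t(n)$ of $\mathscr F_t(1-q)$. We shall work with an arbitrary torus knot $T(a,b)$, where $a,b\ge2$ are coprime. Put $c:=ab-a-b$, $Q(y):=(y^2-c^2)/(4ab)$ and
\[
\chi(y):=\begin{cases}1&\text{if } y\equiv\pm(ab-a-b)\pmod{2ab},\\ -1&\text{if } y\equiv\pm(ab-a+b)\pmod{2ab},\\ 0&\text{otherwise.}\end{cases}
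\]
For a root of unity $\zeta$, we define the formal series $\mathscr F_{a,b}(\zeta e^{-u})$ to be the asymptotic expansion, as $u\to0^+$, of
\begin{equation}\label{theta}
-\frac12\sum_{y\ge1}y\chi(y)q^{Q(y)},\qquad q=\zeta e^{-u}.
\end{equation}
The ``strange identities'' of Zagier \cite{Z} and of \cite[Theorem 2.4]{B} say that $\mathscr F_{2,3}=F$ and $\mathscr F_{3,2^t}=\mathscr F_t$. Hikami \cite{H} treated the knots $T(2,b)$. Recently Chicharro Gordo \cite{C} identified $q^{(a-1)(b-1)/2}\mathscr F_{a,b}(q)$ with the Kashaev invariant of $T(a,b)$ in general, although our proofs do not depend on this.

Following Straub \cite{St} and Goswami \cite{Go}, we fix a root of unity $\zeta$ and integers $\rho\ne0$ and $\sigma$, and write
\[
(\zeta-q)^\sigma\mathscr F_{a,b}\bigl((\zeta-q)^\rho\bigr)=:\sum_{n\ge0}\Xi(n)q^n,\qquad D_i:=c^2-\frac{4ab(i+\sigma)}{\rho}.
\]
The basic case is $(\zeta,\rho,\sigma)=(1,1,0)$. There we write $\xi_{a,b}(n)$ for $\Xi(n)$, so that $\xi_t=\xi_{3,2^t}$. In this notation, the main theorem of \cite{B} states that for a prime $p\ge5$,
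\begin{equation}\label{known}
\xi_t(p^rm-j)\equiv0\pmod{p^r}\qquad(r,m\ge1)
\end{equation}
whenever $D_1,\dots,D_j$ are all quadratic nonresidues modulo $p$. Goswami \cite{Go} extended this to all $\zeta$, $\sigma$ and $p\nmid\rho$. He also allowed one $D_i$ to be divisible by $p$, though not by $p^2$, provided that $p^2\equiv1\pmod{3\cdot2^{t+2}}$ and $\zeta^{\rho p}=1$.

The closest work to ours in method is that of Guerzhoy, Kent and Rolen \cite{GKR}. They showed that, at $q=1$ and for primes not dividing the period of $\chi$, a congruence holds for the expansion of a series like (\ref{theta}) if it holds term by term. In the basic case this gives (\ref{known}) under Goswami's condition on the $D_i$, with no further restriction on $p$. All of these results are sufficient conditions. The converse was raised for the trefoil in \cite{AS,St}, and for general partial theta series in the remarks after \cite[Theorem 1.1]{GKR}.

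The purpose of this paper is to prove the converse for every torus knot, every root of unity and every prime. Define the positive integers
\begin{equation}\label{d}
d(n):=\gcd_{z\in\Z}\ (2abz+c)\binom{\rho(abz^2+cz)+\sigma}{n}.
\end{equation}
The polynomial in (\ref{d}) has degree $2n+1$, so it suffices to take $0\le z\le 2n+1$. Let $v_p$ denote the $p$-adic valuation. Our main result is the following.

\begin{theorem}\label{main}
We have $\Xi(n)\in d(n)\Z[\zeta]$ for all $n$. For integers $A\ge1$ and $B\ge0$, put
\[
G:=\prod_{p^r\,\|\,A}p^{\,v_p(d(B\bmod p^r))},
\]
where $B\bmod p^r$ is the least nonnegative residue. Let $\p$ be any prime of $\Z[\zeta]$, and let $p$ be the rational prime below it.
\begin{enumerate}
\item The numbers $\Xi(Am+B)$, $m\ge0$, generate the ideal $G\,\Z[\zeta]$.
\item The sequence $\Xi(Am+B)/G$ is not eventually constant modulo $\p$.
\item If $A$ is a power of $p$, then $\Xi(Am+B)/G\not\equiv0\pmod\p$ for $\gg x^{1/3}$ integers $m\le x$, as $x\to\infty$.
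\end{enumerate}
\end{theorem}

Thus $\xi_{a,b}(Am+B)\equiv C\pmod N$ holds for all large $m$ if and only if $N$ divides both $G$ and $C$. For the progressions in (\ref{known}) we can evaluate $G$ in closed form.

\begin{theorem}\label{explicit}
Let $p\nmid\rho$ be any prime, $r\ge1$ and $1\le j\le p$. The numbers $\Xi(p^rm-j)$, $m\ge1$, generate the ideal $p^e\Z[\zeta]$, where $e$ is as follows.
\begin{enumerate}
\item If none of $D_1,\dots,D_j$ is a square in $\Z_p$, then
\[
e=\max\bigl(r-h,\lceil r/2\rceil\bigr),\qquad h:=\bigl\lfloor\tfrac12v_p(D_1\cdots D_j)\bigr\rfloor .
\]
\item Otherwise, $e$ is the least of $\lceil r/2\rceil$ and the numbers $\frac12v_p(D_i)$, where $1\le i\le j$ and $D_i$ is a square in $\Z_p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{complete}
Let $p\nmid\rho$, and let $\tau$ be the least $i\ge1$ for which $D_i$ is the square of a unit of $\Z_p$. Then $p\mid G$ if and only if $p\mid A$ and $B\equiv-j\pmod p$ for some $1\le j<\tau$. If $p^2\nmid D_1\cdots D_{\tau-1}$, then every congruence for $\Xi$ on a progression modulo a power of $p$ follows from
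\[
\Xi(p^rm-j)\equiv0\pmod{p^r}\qquad(r,m\ge1,\ 1\le j<\tau).
\]
\end{corollary}

For example, $\xi_t(n)$ satisfies no congruence modulo $2$ or $3$ on any progression, while $\xi_{a,b}(2^rm-1)\equiv0\pmod{2^r}$ whenever $ab$ is odd. For the Fishburn numbers themselves the last hypothesis of Corollary \ref{complete} always holds, so the known congruences are complete, as Straub expected. For the knots $T(3,2^t)$ this simple picture fails. Theorem \ref{explicit} gives
\begin{equation}\label{ex}
\gcd_{m\ge1}\ \xi_t(7^rm-3)=\begin{cases}7^r&\text{if }t=3,\\ 7^{\max(r-1,1)}&\text{if }t=14,\\ 7&\text{if }t=39.\end{cases}
\end{equation}
There are also congruences which follow from none of those in Theorem \ref{explicit}, such as
\begin{equation}\label{exotic}
\xi_{14}(343m+291)\equiv0\pmod{49}.
\end{equation}
Finally, two torus knots are exceptional.

\begin{corollary}\label{two}
If $\{a,b\}$ is neither $\{2,15\}$ nor $\{3,10\}$, then the set of primes which divide $\xi_{a,b}(n)$ throughout some progression has density $1/2$. For the two remaining knots, every congruence on a progression follows from
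\[
\xi_{2,15}(7m-j)\equiv0\pmod 7\quad(j=1,2,3),\qquad \xi_{3,10}(13m-1)\equiv0\pmod{13}.
\]
\end{corollary}

The paper is organized as follows. In Section 2, we write $\Xi(n)$ as a $p$-adic integral, state a general result on such integrals (Theorem \ref{general}) and prove two lemmas in characteristic $p$. Theorem \ref{general} also answers the question in \cite{GKR} for all even periodic functions, at all odd primes not dividing the period. Section 3 contains the proof of Theorem \ref{main}, and Section 4 that of Theorem \ref{explicit} and the corollaries. Section 5 records what remains open.

\section{Preliminaries}

Fix a prime $\p$ of $\Z[\zeta]$ above $p$. Let $\OO$ be the completion of $\Z[\zeta]$ at $\p$, let $K$ be an algebraic closure of $\OO/\p$, and write $v=v_p$ and $X=1+T$. For $x\in\Z_p$, we let $\lfloor x/p^L\rfloor$ be the result of deleting the lowest $L$ digits of $x$. Lucas' theorem reads
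\begin{equation}\label{lucas}
\binom{x}{N+p^Lm}\equiv\binom{x\bmod p^L}{N}\binom{\lfloor x/p^L\rfloor}{m}\pmod p\qquad(0\le N<p^L).
\end{equation}
Kummer's theorem says that $v\bigl(\binom xn\bigr)$ is the number of borrows in the subtraction $x-n$ in base $p$.

Call a function $\psi:\Z\to\Z[\zeta]$ \emph{admissible} if it has a period $p^\kappa M$, with $p\nmid M$, such that $\sum_{i=0}^{M-1}\psi(y+ip^\kappa)=0$ for all $y$. The numerator of
\[
H_\psi(X):=\sum_{y\ge0}\psi(y)X^y=\frac{1}{1-X^{p^\kappa M}}\sum_{y=0}^{p^\kappa M-1}\psi(y)X^y
\]
is then divisible by $1-X^{p^\kappa}$. After cancelling this factor, the denominator equals $M$ at $X=1$, so $H_\psi\in\OO[[T]]$. By the correspondence between measures and power series \cite[Chapter 12]{W}, there is a unique $\OO$-valued measure $\nu_\psi$ on $\Z_p$ with $\int X^y\,d\nu_\psi(y)=H_\psi(X)$. We need three of its properties.

First, let $L(s,\psi)$ be the continuation of $\sum_{y\ge1}\psi(y)y^{-s}$. For $i\ge1$ we have the standard formula
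\begin{equation}\label{moments}
\int y^i\,d\nu_\psi=\Bigl(X\frac{d}{dX}\Bigr)^iH_\psi\Big|_{X=1}=L(-i,\psi).
\end{equation}

Second, for $0\le y_0<p^L$ the function $\phi(z)=\psi(y_0+p^Lz)$ is admissible, and dissecting $H_\psi$ modulo $p^L$ gives
\begin{equation}\label{restrict}
\int_{y_0+p^L\Z_p}f(y)\,d\nu_\psi(y)=\int f(y_0+p^Lz)\,d\nu_\phi(z).
\end{equation}
If $L\ge\kappa$, then $\phi$ has period $M$ and mean value zero. In particular $\nu_\psi$ is carried by the closure $Y\subset\Z_p$ of the support of $\psi$, which is a union of classes modulo $p^\kappa$.

Third, suppose that $\psi$ is even. Then $H_\psi(X)+H_\psi(1/X)=\psi(0)$, so $\int f(-y)\,d\nu_\psi=-\int f(y)\,d\nu_\psi$ whenever $f(0)=0$. Let $Y^+$ be the set of nonzero $y\in Y$ for which $p^{-v(y)}y$ is congruent to one of $1,\dots,(p-1)/2$ modulo $p$, or to $1$ modulo $4$ if $p=2$. For odd continuous $f$ we obtain
\begin{equation}\label{half}
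\int f\,d\nu_\psi=2\int_{Y^+}f\,d\nu_\psi .
\end{equation}

We shall consider pairs $(\psi,P)$ with the following property.
\begin{itemize}
\item[(H)] The function $\psi\ne0$ is even and admissible, and its nonzero values are units of $\OO$. The polynomial $P(y)=\alpha y^2+\alpha'\in\Q[y]$ has $\alpha\ne0$ and $P(Y)\subset\Z_p$.
\end{itemize}
For such a pair, put
\[
\eta(n):=\frac12\int y\binom{P(y)}{n}d\nu_\psi,\qquad \delta(n):=\min_{y\in Y}v\left(y\binom{P(y)}{n}\right).
\]
By (\ref{half}) we have $\eta(n)\in p^{\delta(n)}\OO$. This is essentially the criterion of \cite{GKR}.

\begin{proposition}\label{torus}
Let $P=\rho Q+\sigma$ and $\psi(y)=\chi(y)\zeta^{P(y)}$. Then {\rm (H)} holds for every $\p$, and
\[
Y=\pm c+2ab\Z_p=\{y\in\Z_p:Q(y)\in\Z_p\},\qquad \delta(n)=v(d(n)),\qquad \Xi(n)=-(-\zeta)^{-n}\eta(n).
\]
\end{proposition}

\begin{proof}
We have $\chi(ab+\epsilon a+\epsilon'b)=\epsilon\epsilon'$ for $\epsilon,\epsilon'\in\{\pm1\}$, and $Q$ is integral on the support of $\chi$. By symmetry we may assume that $p\nmid a$. Let $N$ be the order of $\zeta$, so that $\psi$ has period $4abN$. Write $4abN=M_1M_2$, where $M_1$ is the largest divisor composed of primes dividing $a$. Define an involution $y\mapsto y'$ of $\Z/4abN\Z$ by
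\[
y'\equiv-y\pmod{M_1},\qquad y'\equiv y\pmod{M_2}.
\]
It preserves $y^2$. It also sends the class of $ab+\epsilon a+\epsilon'b$ modulo $2ab$ to that of $ab+\epsilon a-\epsilon'b$. To see this, work modulo $2a$ and $b$ if $a$ is even, and modulo $a$ and $2b$ if $a$ is odd. Hence $\psi(y')=-\psi(y)$. The involution preserves every class modulo the $p$-part of $4abN$, so $\psi$ is admissible. The rest of (H) is clear.

Since $\gcd(c,2ab)=1$, we have $y^2\equiv c^2\pmod{4ab\Z_p}$ if and only if $y\equiv\pm c\pmod{2ab\Z_p}$. This gives the description of $Y$. As $Q(2abz+c)=abz^2+cz$, the formula for $\delta(n)$ follows.

Finally, $\psi$ has mean value zero. By \cite[p.~98]{LZ}, or the proof of \cite[Proposition 3.1]{AKL}, we have
\[
\sum_{y\ge1}y\psi(y)e^{-uy^2}\sim\sum_{i\ge0}L(-2i-1,\psi)\frac{(-u)^i}{i!}\qquad(u\to0^+).
\]
With (\ref{moments}), this shows that $\zeta^\sigma\mathscr F_{a,b}(\zeta^\rho e^{-u})=-\frac12\int ye^{-uQ(y)}\,d\nu_\psi$ coefficientwise. Now put $e^{-u}=(1-q/\zeta)^\rho$, multiply by $(1-q/\zeta)^\sigma$ and take the coefficient of $q^n$.
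\end{proof}

Theorem \ref{main} will be deduced from the following result.

\begin{theorem}\label{general}
Assume {\rm (H)}. Let $A=p^rA'$ with $p\nmid A'$, let $B\ge0$, and put $n_0=B\bmod p^r$ and $k=\delta(n_0)$. Then the sequence $p^{-k}\eta(Am+B)$ lies in $\OO$ and is not eventually constant modulo $\p$. If $A'=1$, it is nonzero modulo $\p$ for $\gg x^{1/3}$ integers $m\le x$.
\end{theorem}

We now prepare two lemmas. The first is a variant of a result of Allouche, Mend\`es France and van der Poorten \cite{AMP}. The idea behind the second, of combining such an independence statement with a study of poles, goes back to Sinnott's work on Iwasawa's $\mu$-invariant \cite{Si}.

\begin{lemma}\label{indep}
Let $\Omega\subset K^\times$ be finite, and for $\gamma\in\Z_p^\Omega$ put $f_\gamma=\prod_{\omega\in\Omega}(1+\omega T)^{\gamma_\omega}\in K[[T]]$. Series $f_\gamma$ whose exponents are distinct modulo $\Z^\Omega$ are linearly independent over $K(T)$.
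\end{lemma}

\begin{proof}
For each $s$ we have $f_\gamma\in h_{\gamma,s}K[[T^{p^s}]]$, where $h_{\gamma,s}$ is the polynomial obtained by reducing the exponents modulo $p^s$. The Hasse derivative $\partial_n$ preserves $K(T)$ and is $K((T^{p^s}))$-linear for $n<p^s$. It therefore preserves $K(T)f_\gamma$.

Take a shortest relation and divide by one of its terms. It becomes $1+\sum_\gamma b_\gamma f_\gamma=0$, with $b_\gamma\in K(T)^\times$ and $\gamma\notin\Z^\Omega$. Applying $\partial_n$ with $n\ge1$ gives a shorter relation, so $\partial_n(b_\gamma f_\gamma)=0$ for each $\gamma$ and all $n\ge1$. Hence $b_\gamma f_\gamma$ is constant and $f_\gamma\in K(T)$. Then
\[
f_\gamma/h_{\gamma,s}\in K(T)\cap K((T^{p^s}))=K(T^{p^s}),
\]
so the order of $f_\gamma$ at $T=-1/\omega$ is congruent to $\gamma_\omega$ modulo $p^s$ for every $s$. Thus $\gamma\in\Z^\Omega$, a contradiction.
\end{proof}

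Let $\HH$ be the finite set of nonzero rational functions $(1-X^M)^{-1}\sum_{i=0}^{M-1}\phi_iX^i$ with $\phi_i\in\OO/\p$ and $\sum_i\phi_i=0$. Each of them is regular at $X=1$ and has at least one pole, and all of its poles are $M$th roots of unity. Call a tuple $(\beta_1,\dots,\beta_J)$ of $p$-adic units \emph{separated} if $\beta_1\notin\Q$ and, for each $i>1$, the ratio $\beta_1/\beta_i$ is either irrational or has numerator greater than $JM$ in absolute value, when written in lowest terms.

\begin{lemma}\label{poles}
Let $(\beta_1,\dots,\beta_J)$ be separated, let $\gamma_i\in\Z_p$ and $H_i\in\HH$, and put
\[
g(T)=\sum_{i=1}^JX^{\gamma_i}H_i(X^{\beta_i})=\sum_{m\ge0}g_mT^m .
\]
If $p\nmid A'$, then $\sum_{m\equiv B'\,(\mathrm{mod}\,A')}g_mT^m\notin K(T)$ for every integer $B'$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Z_p$ be the group generated by $1$, the $\beta_i$ and the $\gamma_i$. Choose a basis $\lambda_0,\dots,\lambda_l$ of $\Lambda$ with $\Z\lambda_0=\Lambda\cap\Q$. Let $\Omega$ be the group of $A'$th roots of unity in $K$, and put $X_{\omega,i}=(1+\omega T)^{\lambda_i}$ and $X_i=X_{1,i}$. By Lemma \ref{indep}, the $X_{\omega,i}$ with $i\ge1$ are algebraically independent over $K(T)$. They remain so over its algebraic extension $K_0=K(X_{\omega,0}:\omega\in\Omega)$.

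Suppose that the conclusion fails, so that $\sum_{\omega}\omega^{-B'}g(\omega T)\in K(T)$. Then $g(T)$ lies both in $K_0(X_1,\dots,X_l)$ and in $K_0(X_{\omega,i}:\omega\ne1)$, hence in $K_0$. So $g$ is an element of $K(X_0,\dots,X_l)$ which is algebraic over $K(X_0)$, and therefore $g\in K(X_0)$.

Let $\beta$ generate $\Lambda\cap\Q\beta_1$, and put $Z=X^\beta$. This is a primitive monomial in the Laurent polynomial ring $K[X_0^{\pm1},\dots,X_l^{\pm1}]$, so $Z-\theta$ is prime for every $\theta\in K^\times$. If $\lambda\in\Lambda\setminus\Z\beta$, then $Z-\theta$ divides no nonzero polynomial in $X^\lambda$. Taking $\lambda=\lambda_0$, we see that $g$ has no pole along $Z=\theta$. For the same reason, the terms of $g$ with $\beta_i\notin\Q\beta_1$ have no such pole.

For the other terms write $\beta_i=n_i\beta$. Here $p\nmid n_i$, because $\beta_i$ is a unit. The first term has a pole along $Z=\theta$ for at least $|n_1|$ values of $\theta$. If the $i$th term shares such a pole, where $i>1$, then $\theta^{M\gcd(n_1,n_i)}=1$. This holds for at most $M\gcd(n_1,n_i)<|n_1|/J$ values of $\theta$. Some pole of the first term is therefore a pole of $g$, a contradiction.
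\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{general}]
All constants below may depend on $\p$, $\psi$, $P$, $A$ and $B$.

\emph{Step 1: reduction modulo $\p$.} For $R\ge r$ and $n\ge0$ we have
\[
\binom{n_0+p^Rn}{n_0}\binom{x}{n_0+p^Rn}=\binom{x}{n_0}\binom{x-n_0}{p^Rn},
\]
and the first factor is $1$ modulo $p$. Taking $R=r$ shows that $\delta\ge k$ on the progression, which gives the first assertion.

Define $w(y)=p^{-k}y\binom{P(y)}{n_0}\bmod p$ for $y\in Y^+$, and $w(y)=0$ otherwise. This function is locally constant, vanishes for $v(y)>k$ and is not identically zero. Its support $S$ is thus compact, open and nonempty, and it is disjoint from $-S$. So $P$ is injective on $S$, and $P(S)$ is compact and open. Fix $R\ge r$ such that $P(S)$ is a union of classes modulo $p^R$. Let $I\ne\emptyset$ be the set of integers in $P(S)\cap[n_0,n_0+p^R)$.

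Let $\mu$ be the $K$-valued measure obtained by reducing $w\,\nu_\psi$ modulo $\p$ and pushing it forward under $P$. By (\ref{half}), (\ref{lucas}) and the identity above,
\[
u(n):=p^{-k}\eta(n_0+p^Rn)\bmod\p=\int\binom{\lfloor(x-n_0)/p^R\rfloor}{n}d\mu(x).
\]
For integers $x$ and $z$, put
\[
\Phi_{x,L}=\int_{x+p^L\Z_p}X^{(x'-x)/p^L}\,d\mu(x'),\qquad \Psi_{z,L}=\sum_{i\in I}\Phi_{i+p^Rz,\,L+R}.
\]
Then $\Psi_{z-p^L,L}=X\Psi_{z,L}$, and another application of (\ref{lucas}) gives
\begin{equation}\label{pascal}
\sum_{m\ge0}u(N+p^Lm)T^m=\sum_{z=0}^{p^L-1}\binom zN\Psi_{z,L}\qquad(0\le N<p^L).
\end{equation}

\emph{Step 2: the local form of $\mu$.} For $x\in P(S)$, let $y_x$ be its preimage in $S$, and write $P'(y_x)=2\alpha y_x=p^{e_x}\beta_x$ with $\beta_x$ a unit. The integers $e_x$ are bounded. We have
\begin{equation}\label{factor}
P(y)-P(y')=\alpha(y-y')(y+y'),
\end{equation}
and $v(y+y')$ is bounded on $S\times S$. Hence there is a constant $C$ such that the following hold for all large $L$, uniformly for integers $x\in P(S)$.
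\begin{enumerate}
\item[(a)] If $x'\equiv x\pmod{p^L}$, then $e_{x'}=e_x$ and $\beta_{x'}\equiv\beta_x\pmod{p^{L-C}}$.
\item[(b)] The preimage of $x+p^L\Z_p$ in $S$ is the disc $y_x+p^{L-e_x}\Z_p$, and $w$ is constant on it.
\item[(c)] Let $\bar y$ be the least nonnegative integer in this disc, and put $\gamma_{x,L}=(P(\bar y)-x)/p^L$. Then for $z\in\Z_p$,
\[
\frac{P(\bar y+p^{L-e_x}z)-x}{p^L}\equiv\gamma_{x,L}+\beta_xz\pmod{p^{L-C}}.
\]
\end{enumerate}
The function $z\mapsto\psi(\bar y+p^{L-e_x}z)$ has period $M$ and mean value zero. It is nonzero modulo $\p$, by (H) and because $\bar y\in Y$. Since $X^{p^{L-C}}=1+T^{p^{L-C}}$ in $K[[T]]$, we conclude from (\ref{restrict}) that
\begin{equation}\label{local}
\Phi_{x,L}\equiv X^{\gamma_{x,L}}H_{x,L}(X^{\beta_x})\pmod{T^{p^{L-C}}}\quad\text{for some }H_{x,L}\in\HH .
\end{equation}

\emph{Step 3: a separated tuple.} Fix $i_1\in I$. For an integer $E\ge0$, put
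\[
z^*=-1-p^E,\qquad x_1=i_1+p^Rz^*,\qquad U=\{i-p^R:i\in I\}\cup\{i+p^Rz^*:i\in I\}.
\]
We claim that $E$ can be chosen so that $(\beta_x)_{x\in U}$, with $\beta_{x_1}$ placed first, is separated. Note that $\beta_x^2=4\alpha p^{-2e_x}(x-\alpha')$.

Let $x\in U\setminus\{x_1\}$. If $\beta_{x_1}/\beta_x$ is rational with numerator at most $2|I|M$ in absolute value, then $(x_1-\alpha')/(x-\alpha')$ lies in a set of rationals, independent of $E$, which is bounded and has no limit point other than $0$. As $E\to\infty$, however, this quotient either tends to infinity in absolute value or tends to $1$ without being equal to $1$. So the condition on the ratios holds for all large $E$.

Next, $\beta_{x_1}$ is rational if and only if
\[
\alpha(x_1-\alpha')=\alpha(i_1-p^R-\alpha')-\alpha p^{R+E}
\]
is the square of a rational number $W_E\ge0$. If this happens for both $E$ and $E+2$, then
\[
W_{E+2}^2-(pW_E)^2=(1-p^2)\,\alpha(i_1-p^R-\alpha').
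\]
The right side is independent of $E$. It is nonzero because $i_1-p^R\in P(S)$ and $0\notin S$. The $W_E$ have bounded denominators and tend to infinity, so this is impossible for large $E$. The claim follows, and we fix such an $E$.

\emph{Step 4: arbitrary progressions.} For $L>E$, take $N=p^L-1-p^E$ in (\ref{pascal}). By Lucas' theorem only $z=N$ and $z=p^L-1$ contribute, and
\[
\sum_{m\ge0}u(N+p^Lm)T^m=X^{-1}\bigl(\Psi_{z^*,L}-\Psi_{-1,L}\bigr).
\]
Let $L\to\infty$ through multiples of $\varphi(A')$. After passing to a subsequence, we may assume for each $x\in U$ that $H_{x,L+R}$ is constant and that $\gamma_{x,L+R}$ converges in $\Z_p$. By (\ref{local}), there is then a series $g$ as in Lemma \ref{poles}, attached to $(\beta_x)_{x\in U}$, such that for each fixed $m$ we have $u(N+p^Lm)=g_m$ for all large $L$ in the subsequence.

The index $n_0+p^R(N+p^Lm)$ is congruent to $B$ modulo $p^r$, and to $n_0+p^R(m-p^E)$ modulo $A'$. It is therefore congruent to $B$ modulo $A$ precisely when $m$ lies in a certain class $B'$ modulo $A'$, independent of $L$. If $p^{-k}\eta$ were eventually constant modulo $\p$ on the progression, then $g_m$ would be constant on this class. This contradicts Lemma \ref{poles}.

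\emph{Step 5: counting.} Let $A'=1$. It suffices to show, for all large $s$, that $u(n)\ne0$ for $\gg p^s$ integers $n<p^{3s}$. Put
\[
s'=s-C,\qquad V=K[T]/(T^{p^{s'}})=K[X]/(X^{p^{s'}}-1).
\]
The matrix $\bigl(\binom zN\bigr)$ in (\ref{pascal}) is unitriangular. So it is enough to show that the $\Psi_{z,2s}$, $0\le z<p^{2s}$, span a subspace of $V$ of dimension $\gg p^s$. Indeed, $\gg p^s$ of the left sides of (\ref{pascal}) with $L=2s$ are then nonzero in $V$.

The tuple $(\beta_{i+p^Rz^*})_{i\in I}$ is separated, so by Lemma \ref{poles} no series $g$ attached to it is zero. Since $\HH$ is finite and $\Z_p^I$ is compact, these series all vanish to order less than some $p^{C_1}$. By (a) and (\ref{local}), there is a constant $C_2$ such that for large $s$,
\begin{equation}\label{order}
\Psi_{z,2s}\not\equiv0\pmod{T^{p^{C_1}}}\quad\text{whenever } z\equiv z^*\pmod{p^{C_2}}.
\end{equation}

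Write $\gamma_i(z)=\gamma_{i+p^Rz,\,2s+R}\bmod p^{s'}$. Call a pair of distinct integers $z,z'\in[0,p^{2s})$ a \emph{collision} if $z\equiv z'\pmod{p^s}$ and $\gamma_i(z)=\gamma_i(z')$ for some $i\in I$. We claim that there are $O(p^{2s})$ collisions.

Fix $i$, and let $\bar y,\bar y'=O(p^{2s})$ be the integers attached to $i+p^Rz$ and $i+p^Rz'$ in (c). They determine $z$ and $z'$. By (\ref{factor}), a collision satisfies
\[
\alpha(\bar y-\bar y')(\bar y+\bar y')\equiv p^R(z-z')\pmod{p^{2s+R+s'}}.
\]
If $\lambda=v(z-z')$, then $s\le\lambda<2s$ and $v(\bar y-\bar y')=\lambda+O(1)$. There are thus $O(p^s)$ choices for $\bar y-\bar y'$, each of which fixes $\lambda$ up to $O(1)$. There are then $O(p^{2s-\lambda})$ choices for $z-z'$. The congruence now determines $\bar y+\bar y'$ modulo $p^{3s-\lambda-O(1)}$, which leaves $O(p^{\lambda-s})$ choices. This proves the claim.

There are $p^{s-C_2}$ classes modulo $p^s$ on which $z\equiv z^*\pmod{p^{C_2}}$. One of them therefore contains only $O(p^s)$ collisions. At least half of its $p^s$ elements in $[0,p^{2s})$ take part in $O(1)$ collisions, and we call these elements good. By (a), $\beta_{i+p^Rz}$ is congruent modulo $p^{s'}$ to a fixed unit $\beta_i$ on this class. Put
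\[
\Delta=\prod_{i\in I}(1-X^{M\beta_i}),
\]
which vanishes to order $|I|$ at $T=0$. For good $z$ and large $s$, the element $\Delta\Psi_{z,2s}$ of $V$ is nonzero by (\ref{order}). By (\ref{local}), it is a linear combination of the $X^{\gamma_i(z)+\epsilon}$, where $i\in I$ and $\epsilon$ runs over a set of size $O(1)$ which does not depend on $z$.

The monomials $X^\gamma$, $\gamma\in\Z/p^{s'}\Z$, form a basis of $V$. Each of our vectors $\Delta\Psi_{z,2s}$ involves $O(1)$ basis elements, and each basis element occurs for $O(1)$ good $z$. We can therefore choose greedily $\gg p^s$ of these vectors with pairwise disjoint supports. The corresponding $\Psi_{z,2s}$ are linearly independent in $V$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{torus}, $\Xi(n)$ is an element of $\Q(\zeta)$ which lies in $d(n)\OO$ for every $\p$. Hence $\Xi(n)\in d(n)\Z[\zeta]$.

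Now apply Theorem \ref{general}. We have $k=v_p(G)$. This includes the case $p\nmid A$, since $d(0)=\gcd(2ab,c)=1$. So $G$ divides every $\Xi(Am+B)$, and (3) follows at once. For (2), multiply $A$ by the order of $-\zeta$ modulo $\p$. This order is prime to $p$, so $k$ is unchanged. On the resulting subprogression, $\Xi/G$ is congruent to a fixed unit times $p^{-k}\eta$, and hence it is not eventually constant modulo $\p$. In particular, no prime $\p$ divides all of the $\Xi(Am+B)/G$. This proves (1).
\end{proof}

\section{Proof of Theorem \ref{explicit}}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Theorem \ref{main} and Proposition \ref{torus}, $e=\delta(p^r-j)$. We estimate $\delta(n)$ for any $n\equiv-j\pmod p$, writing $r=v(n+j)$. Since
\[
P(y)+i=\frac{\rho\,(y^2-D_i)}{4ab},
\]
we have $-i\in P(Y)$ if and only if $D_i$ is a square in $\Z_p$.

Let $\tau$ be as in Corollary \ref{complete}. If $p\mid ab$, then $\tau=1$, because $D_1\equiv c^2\pmod{4ab\Z_p}$. If $p\nmid2ab$, then $D_1,\dots,D_p$ cover all residues modulo $p$. If $p=2\nmid ab$, then $D_1$ and $D_2$ are $1$ and $5$ modulo $8$, in some order. Thus $\tau\le p$ in all cases.

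For $i\le p$, the number $\binom{-i}{n}=\pm(n+1)\cdots(n+i-1)/(i-1)!$ has valuation $0$ if $i\le j$, and $r$ if $i>j$. Taking $y=\sqrt{D_i}$, we obtain
\begin{equation}\label{upper}
\delta(n)\le\tfrac12v(D_i)\ \text{ if $i\le j$ and $D_i$ is a square},\qquad \delta(n)\le r\ \text{ if } j<\tau .
\end{equation}
In particular $\delta(n)=0$ if $j\ge\tau$, in agreement with the theorem.

Assume now that $j<\tau$, so that $p\nmid ab$. We use the identity
\[
(x+1)\cdots(x+j)\binom xn=(n+1)\cdots(n+j)\binom{x+j}{n+j},
\]
whose right side is divisible by $p^r$. If $i\le j$ and $p\nmid D_i$, then $P(y)+i$ is a unit for every $y\in Y$. For odd $p$ this is because $D_i$ is a nonresidue, and for $p=2$ it is because $y^2-D_i\equiv4\pmod 8$. Hence $\delta(n)=r$ if $p\nmid D_1\cdots D_j$.

Otherwise $p$ is odd and divides $D_i$ for exactly one $i\le j$. Put $h=\lfloor v(D_i)/2\rfloor$, with $h=\infty$ if $D_i=0$. For nonzero $y\in Y=\Z_p$, put $f=v(y)$ and $\lambda=v(y^2-D_i)$. The identity gives
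\begin{equation}\label{lower}
v\left(y\binom{P(y)}{n}\right)\ge f+\max(r-\lambda,0).
\end{equation}
If $\lambda\le2f$, the right side is at least $\max(f,r-f)\ge\lceil r/2\rceil$, and also at least $r-\lfloor\lambda/2\rfloor$. If $D_i$ is not a square, then $\lambda=\min(2f,v(D_i))$, so $\delta(n)\ge\max(r-h,\lceil r/2\rceil)$. If $D_i$ is a square, then either $f\ge h$ or $\lambda=2f$, so $\delta(n)\ge\min(h,\lceil r/2\rceil)$.

It remains to prove the matching upper bounds for $n=p^r-j$. Let $f=\min(h,\lfloor r/2\rfloor)$. We claim that $\delta(n)\le r-f$, which together with (\ref{upper}) completes the proof in both cases. For $f=0$ the claim is part of (\ref{upper}). If $f\ge1$ and $v(y)=f$, then $P(y)\equiv-i\pmod{p^{2f}}$. Multiplying $y$ by elements of $1+p\Z_p$ moves $P(y)$ through a full class modulo $p^{2f+1}$. We may thus arrange that all digits of $P(y)$ beyond position $2f$ equal $p-1$. The digits of $n$ are $p-j$, followed by $r-1$ digits $p-1$ and then zeros. So borrows in $P(y)-n$ can occur only at positions $2f,\dots,r-1$. By Kummer's theorem, $\delta(n)\le f+(r-2f)$.
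\end{proof}

\begin{proof}[Proof of Corollary \ref{complete}]
Let $p^r\,\|\,A$ and $n_0=B\bmod p^r$, so that $v(G)=\delta(n_0)$. This is $0$ if $r=0$. Otherwise let $n_0\equiv-j\pmod p$ with $1\le j\le p$. The preceding proof shows that $\delta(n_0)>0$ if and only if $j<\tau$. If in addition $p^2\nmid D_1\cdots D_j$, it shows that $\delta(n_0)=v(n_0+j)$. This number is at most $r$, so the progression lies in the class $-j$ modulo $p^{\delta(n_0)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
By Corollary \ref{complete}, the prime $p$ occurs if and only if $D_1=c^2-4ab$ is not the square of a unit of $\Z_p$. Such primes have density $1/2$ unless $D_1$ is a perfect square. In that case there are positive integers $a',b'$ with $a'+b'=c$ and $a'b'=ab$. They are coprime, since $\gcd(c,ab)=1$, and they satisfy
\[
\frac1a+\frac1b+\frac1{a'}+\frac1{b'}=1 .
\]
The four numbers are not all $4$, so one of them is $2$ or $3$. By symmetry we may suppose that it is $a$. If $a=2$, then $(a'-2)(b'-2)=8$, and if $a=3$, then $(2a'-3)(2b'-3)=27$. By coprimality, the two pairs are $\{2,15\}$ and $\{3,10\}$.

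For $T(2,15)$ we have $D_1=7^2$, and $\tau=4$ when $p=7$. For $T(3,10)$ we have $D_1=13^2$, and $\tau=2$ when $p=13$. In both cases (\ref{upper}) gives $\delta(n)\le1$ for all $n$.
\end{proof}

\begin{remark}
We verify (\ref{ex}) and (\ref{exotic}). For $T(3,2^t)$ with $t\not\equiv1\pmod3$, the numbers $D_1$ and $D_2$ are nonresidues modulo $7$. For $t=3$, $14$ and $39$ we have $D_3\equiv-17\cdot7$, $6\cdot49$ and $49\pmod{343}$, respectively. This gives (\ref{ex}).

Now let $t=14$ and $n=291$, whose digits in base $7$ are $4,6,5$, starting from the lowest. By (\ref{lower}), $49$ divides $y\binom{P(y)}n$ unless $v(y)=1$. If $y=7z$ with $z$ a unit, then $P(y)\equiv-3-49(z^2+1)\pmod{343}$. The third digit of $P(y)$ is then $4$, $3$ or $1$, which forces a borrow. Hence $\delta(291)\ge2$, and (\ref{exotic}) follows.
\end{remark}

\section{Further comments}

First, the sequences $H_{a,b,\chi}(n)$ of \cite{GKR} are of the form $2(-1)^n\eta(n)$, by the $L$-value formula in Section 2 of that paper. If $\chi\ne0$ is even, has mean value zero and takes values in $\{0,\pm1\}$, then (H) holds at every prime not dividing its period. At such odd primes, Theorem \ref{general} shows that the term-by-term criterion of \cite{GKR} finds every congruence on a progression.

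Second, the modulus $G$ does not depend on $\zeta$. This disagrees with the values modulo $23$ listed for $F(-1-q)$ in Section 3 of the arXiv version of \cite{Go}, which we suspect come from truncating the series too early. A smaller instance can be checked by hand. We have
\[
F(-1-q)=3-11q+72q^2-635q^3+7085q^4-\cdots .
\]
For $(\zeta,\rho,\sigma)=(-1,1,3)$ this gives $D_1=-95$ and $\Xi(4)=-5385$, which is divisible by $5$, as Theorem \ref{explicit} predicts.

Finally, we do not expect the count in Theorem \ref{main}(3) to be optimal. It is natural to conjecture that $\Xi(Am+B)/G$ is nonzero modulo $\p$ for a positive proportion of $m$, for every $A$. We have not proved this, and when $A$ is not a power of $p$ our argument gives only infinitely many such $m$.

\end{document}
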